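\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Filt}{\mathrm{Filt}}
\newcommand{\dist}{\operatorname{dist}}

\title{Hidden convexity and global convergence\\ in persistence-based optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Losses built from persistent homology are routinely minimized by gradient descent, but they are neither smooth nor convex, and the general guarantees stop at critical points.
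We prove convergence to \emph{global} minima when the variables are the filtration values of an arbitrary finite complex.
The result covers convex functions of the sorted lifetimes, in all homological degrees at once, and the matching loss to any diagram whose intervals are nested.
From every initialization, projected stochastic gradient descent converges almost surely to a global minimizer, and it satisfies the same error bound as for a convex function.
The reason is a rearrangement inequality for persistence pairs, which shows that the gradient always points towards the nearest element of a fixed finite set of minimizers.
We also show that lifetimes can be prescribed freely, with a Lipschitz bound on the change of filtration, so that the persistence map creates no spurious local minimum for any function of the lifetimes.
Finally, we prove that non-nested targets lead to spurious local minima, and that lower-star parametrizations and data terms lead to NP-hard problems.
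\end{abstract}

\section{Introduction}\label{sec:intro}

Persistence diagrams depend on their input in a piecewise smooth way, which makes it possible to use them inside loss functions.
Such losses serve to impose a topology on a segmentation \cite{HFSC19,CBO20}, to control the connectivity of a latent space \cite{HKND19}, and to create or remove topological features \cite{GNDS20}; see \cite{CILN26} for a recent survey.
They are minimized by computing the persistence pairs, differentiating as if these pairs were fixed, taking a step, and starting again.

Carri\`ere, Chazal, Glisse, Ike and Kannan \cite{CCG20} observed that this procedure had no guarantee of reaching a global or local minimum.
Using \cite{DDKL20}, they proved that the limit points of bounded stochastic subgradient sequences are Clarke critical.
Later work gave algorithms that find approximately stationary points \cite{LCLO23}, steps that move many simplices at once \cite{NM24}, and a bound on the time after which a regularized loss stops decreasing noticeably \cite{ZYWC22}.
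For general tame functions, convergence of the iterates and rates have been obtained as well \cite{LS25,CS26}.
None of these results says that the loss becomes small, and the gap is real: on semi-algebraic functions, stochastic subgradient iterates can be attracted by points that are not even local minima \cite{Li26,LH26}.
Global optima are known for special problems, such as simplification on surfaces \cite{BLW12}, but they are found by combinatorial algorithms.

\paragraph{Contributions and organization of the article.}
We show that, for two large families of losses, gradient descent over the filtrations of a complex behaves as it does on a convex function.
The first family consists of the convex functions of the \emph{sorted} lifetimes.
These functions need not be symmetric, so they can enlarge some features while removing others; the $1$-Wasserstein distance to the diagram of a binary mask is an example.
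The second family consists of the matching losses to diagrams whose intervals are nested.
Our main result, Theorem~\ref{thm:main}, states that the iterates converge almost surely to a global minimizer and that the excess loss is $O(1/\sqrt N)$ after $N$ steps, with explicit constants.
It assumes nothing on the complex or the initial filtration, and it needs neither genericity nor an a priori bound on the iterates.
To our knowledge, it is the first such guarantee for topological gradient descent.

After some linear algebra (Section~\ref{sec:filt}), we prove a rearrangement inequality for persistence pairs (Section~\ref{sec:convex}).
It implies that, however often the pairs change, the distance to a fixed finite set of filtrations is a Lyapunov function.
In the same section we prove that total persistence is concave, and that lifetimes satisfy a converse of the stability theorem.
Convergence follows in Section~\ref{sec:min}.
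In the language of \cite{LDB23}, what we establish is a global \emph{aiming condition}; the passage from such a condition to a rate is classical.

Our variables are the filtration values themselves, not point coordinates or network weights, and the main theorem concerns the topological loss alone.
Section~\ref{sec:limits} shows that restrictions of this kind cannot be avoided.

\section{Filtrations and persistence pairs}\label{sec:filt}

In this section, we describe the persistence pairs through factorizations of the boundary matrices.

\subsection{Diagrams and lifetimes}

Let $K$ be a finite simplicial complex,\footnote{The proofs only use the face relation and the boundary matrices, and apply equally to cubical complexes.} and fix a field of coefficients.
The filtrations of $K$ form the convex cone
\[
\Filt_K=\{x\in\bR^K : x_\sigma\le x_\tau \text{ whenever } \sigma\subseteq\tau\}.
\]
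A total order $\prec$ on $K$ is \emph{compatible} with $x$ if $\sigma\prec\tau$ whenever $\sigma\subsetneq\tau$ or $x_\sigma<x_\tau$.
For $0\le k<\dim K$, let $A_k$ be the boundary matrix whose rows are the $k$-simplices and whose columns are the $(k+1)$-simplices, and let $r_k$ be its rank.
Given $\prec$, the persistence algorithm returns $r_k$ pairs $(\sigma,\tau)$ in degree $k$, and no simplex belongs to two pairs \cite{EH10}.

The diagram $D_k(x)$ is the multiset of the $r_k$ points $(x_\sigma,x_\tau)$.
As in \cite{CCG20}, \emph{points on the diagonal are kept}; they are what allows a gradient step to create a feature.
Unpaired simplices do not enter our losses.
The \emph{lifetimes} $x_\tau-x_\sigma$ in degree $k$, sorted increasingly, are denoted by $\lambda_{k,1}(x)\le\dots\le\lambda_{k,r_k}(x)$.
With $r=\sum_k r_k$, this defines a map
\[
\lambda\colon\Filt_K\to\Lambda=\{\ell\in\bR^r : 0\le \ell_{k,1}\le\dots\le\ell_{k,r_k}\text{ for all }k\}.
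\]
Unless indicated otherwise, norms are Euclidean. We drop the index $k$ when the degree is fixed.

\begin{definition}
A \emph{triangular factorization} of $A_k$ for $\prec$ is a decomposition $A_k=\sum_{i=1}^{r_k}v_ic_i^\top$ in which the last nonzero entry of $v_i$ is at a simplex $\sigma_i$, the first nonzero entry of $c_i$ is at a simplex $\tau_i$, the $\sigma_i$ are distinct, and the $\tau_i$ are distinct.
\end{definition}

The persistence algorithm computes an upper unitriangular matrix $U$ such that $A_kU$ is reduced.
The nonzero columns of $A_kU$ and the corresponding rows of $U^{-1}$ form a triangular factorization whose $(\sigma_i,\tau_i)$ are the persistence pairs.
In any triangular factorization, the submatrix of $A_k$ with rows $\succeq\sigma$ and columns $\preceq\tau$ has rank
$\#\{i:\sigma_i\succeq\sigma,\ \tau_i\preceq\tau\}$, and these numbers determine the pairs.
Hence \emph{every} triangular factorization displays the persistence pairs; this is the pairing lemma of \cite{CEM06}.
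The same rank formula shows that $D_k(x)$ does not depend on the compatible order.

If $x$ is close enough to $\bar x$, every order compatible with $x$ is compatible with $\bar x$.
In particular, $\lambda$ is continuous.

\subsection{Listing the pairs}

\begin{definition}
A \emph{listing} $\pi$ for $\prec$ is an enumeration $(\sigma_{k,i},\tau_{k,i})_{1\le i\le r_k}$ of the pairs in each degree.
It is \emph{admissible} if inner pairs come first: in each degree, $\sigma_j\prec\sigma_i$ and $\tau_i\prec\tau_j$ imply $i<j$.
For $u\in\bR^K$, we write $\pi(u)$ for the list of the points $(u_{\sigma_{k,i}},u_{\tau_{k,i}})$.
\end{definition}

A listing of $x$ means a listing for an order compatible with $x$.
For instance, sorting the pairs by lifetime, and breaking ties by the order of the death simplices, gives an admissible listing.
We call it a \emph{lifetime listing} of $x$.

The next lemma is a matrix form of the fact that pairs can be cancelled from the inside out, which is known from the theory of shallow pairs \cite{ELMS23}.

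\begin{lemma}\label{lem:normal}
Let $\pi$ be an admissible listing.
In each degree, there is a triangular factorization, indexed according to $\pi$, such that $v_i(\sigma_a)=c_i(\tau_a)=0$ whenever $a<i$.
In particular, the minor $\det A_k[\sigma_1,\dots,\sigma_j;\tau_1,\dots,\tau_j]$ is nonzero for every $j\le r_k$.
\end{lemma}

\begin{proof}
See Appendix.
\end{proof}

Fix such factorizations, and let $Q_\pi$ be the convex cone of the $u\in\Filt_K$ such that, in every degree and for every $i$,
\begin{equation}\label{eq:cone}
u_\sigma\le u_{\sigma_i}\ \text{ if } v_i(\sigma)\ne0,
\qquad
u_{\tau_i}\le u_\tau\ \text{ if } c_i(\tau)\ne0 .
\end{equation}
It contains every filtration with which $\prec$ is compatible.
Moreover, \emph{the diagram of every $u\in Q_\pi$ is $\pi(u)$}.
Indeed, if we sort the simplices by $u$ and break ties by $\prec$, the factorizations remain triangular.

\section{Hidden convexity of the persistence map}\label{sec:convex}

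\subsection{A rearrangement inequality}

The persistence pairs are one sequence of pivots for Gaussian elimination on $A_k$.
The following statement says that they dominate all the others.

\begin{proposition}\label{prop:rearr}
Fix a degree $k$, a filtration $x$ and a compatible order $\prec$.
Let $(\sigma'_a,\tau'_a)_{1\le a\le r_k}$ be any sequence of rows and columns of $A_k$ such that $\det A_k[\sigma'_1,\dots,\sigma'_j;\tau'_1,\dots,\tau'_j]\ne0$ for all $j$.
Then the persistence pairs $(\sigma_i,\tau_i)$ can be enumerated so that, for all $j$,
\[
\sum_{i\le j}x_{\sigma_i}\ \ge\ \sum_{a\le j}x_{\sigma'_a}
\qquad\text{and}\qquad
\sum_{i\le j}x_{\tau_i}\ \le\ \sum_{a\le j}x_{\tau'_a}.
\]
\end{proposition}

\begin{proof}
Take a triangular factorization for $\prec$, and define square matrices $G_{ai}=v_i(\sigma'_a)$ and $H_{ia}=c_i(\tau'_a)$.
The leading principal minors of $GH$ are nonzero by assumption.
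Let $H_j$ consist of the first $j$ columns of $H$; it has rank $j$.

Scan the rows $i$ of $H_j$ in decreasing order of $\sigma_i$, and keep a row if it is not in the span of the rows scanned before it.
The set $S_j$ of kept rows is a row basis of $H_j$.
As it is chosen greedily, it maximizes $\sum_{i\in S}x_{\sigma_i}$ among all row bases $S$.
A row that depends on the earlier rows in $H_{j+1}$ also does so in $H_j$, so $S_j\subset S_{j+1}$.
We enumerate the pairs so that $S_j$ consists of the first $j$ of them, for every $j$.

Since $\det H[S_j;1,\dots,j]\ne0$, there is a bijection $a\mapsto i$ from $\{1,\dots,j\}$ to $S_j$ with $c_i(\tau'_a)\neq0$, and hence $\tau_i\preceq\tau'_a$.
This gives the second inequality.
By the Cauchy--Binet formula, there is a row basis $S$ of $H_j$ with $\det G[1,\dots,j;S]\ne0$.
So there is a bijection $a\mapsto i$ onto $S$ with $v_i(\sigma'_a)\ne0$, and hence $\sigma'_a\preceq\sigma_i$.
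Therefore
$\sum_{a\le j}x_{\sigma'_a}\le\sum_{i\in S}x_{\sigma_i}\le\sum_{i\in S_j}x_{\sigma_i}$.
\end{proof}

Together with Lemma~\ref{lem:normal}, this gives, for all filtrations $y$ and all admissible listings $\pi$ of \emph{any} filtration,
\begin{equation}\label{eq:kyfan}
\sum_{i\le j}\lambda_{k,i}(y)\ \le\ \sum_{i\le j}\big(y_{\tau_{k,i}}-y_{\sigma_{k,i}}\big).
\end{equation}
This is an analogue of Ky Fan's principle, in line with the interpretation of lifetimes as non-Archimedean singular values \cite{UZ16}.
Proposition~\ref{prop:rearr} is finer, since one enumeration controls births and deaths separately.

\begin{corollary}\label{cor:concave}
If $\psi\colon\bR\to\bR$ is concave and nondecreasing, then $x\mapsto\sum_i\psi(\lambda_{k,i}(x))$ is concave on $\Filt_K$.
\end{corollary}

\begin{proof}
Let $\pi$ be a lifetime listing of $x$, and let $w_i$ be the right derivative of $\psi$ at $\lambda_i(x)$, so that $w_1\ge w_2\ge\dots\ge0$.
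By the concavity of $\psi$, and then by \eqref{eq:kyfan} and summation by parts,
\[
\sum_i\psi(\lambda_i(y))-\sum_i\psi(\lambda_i(x))
\le\sum_iw_i\big(\lambda_i(y)-\lambda_i(x)\big)
\le\sum_iw_i\big((y-x)_{\tau_i}-(y-x)_{\sigma_i}\big).
\]
So the function has a supergradient at every point.
\end{proof}

Thus maximizing total persistence, minus any convex penalty, over any convex set of filtrations is a convex program.
The case $\psi(t)=t$ is closely related to the formula for total persistence in terms of minimum spanning acycles \cite{HS17}.

\subsection{Nested diagrams and their templates}

\begin{definition}
A \emph{nested diagram} $P$ consists of thresholds $\theta_0\le\dots\le\theta_{\dim K}$ and points $p_{k,i}=(b_{k,i},d_{k,i})$, $1\le i\le r_k$, such that
\[
\theta_k\le b_{k,r_k}\le\dots\le b_{k,1}\le d_{k,1}\le\dots\le d_{k,r_k}\le\theta_{k+1}.
\]
It is \emph{concentric} if $b_{k,i}+d_{k,i}$ does not depend on $i$.
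For an admissible listing $\pi$, the \emph{template} $P^\pi\in\bR^K$ takes the value $b_{k,i}$ on $\sigma_{k,i}$, the value $d_{k,i}$ on $\tau_{k,i}$, and the value $\theta_k$ on the unpaired $k$-simplices.
We denote by $X_P$ the finite set of the templates of all admissible listings of all filtrations.
\end{definition}

Every $\ell\in\Lambda$ is the vector of lifetimes of a concentric diagram: take $\theta_{k+1}-\theta_k=\ell_{k,r_k}$ and center the intervals in $[\theta_k,\theta_{k+1}]$.

\begin{lemma}\label{lem:template}
The template $P^\pi$ belongs to $Q_\pi$. In particular, it is a filtration with diagram $P$.
\end{lemma}

\begin{proof}
Every $k$-simplex other than $\sigma_{k,1},\dots,\sigma_{k,i-1}$ has a value at most $b_{k,i}$.
Every $(k+1)$-simplex other than $\tau_{k,1},\dots,\tau_{k,i-1}$ has a value at least $d_{k,i}$.
For $i=1$, this shows that $P^\pi$ is a filtration.
For general $i$, it gives \eqref{eq:cone}, by the vanishing conditions of Lemma~\ref{lem:normal}.
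\end{proof}

An admissible listing $\pi$ of $x$ is \emph{adapted} to $P$ if it maximizes $\langle\pi(x),P\rangle$ among all listings of the same pairs, admissible or not.
Equivalently, it minimizes $\|\pi(x)-P\|$, so it is an optimal matching.
If $P$ is concentric, every lifetime listing is adapted to $P$, by the classical rearrangement inequality.

Adapted listings exist for every nested $P$.
Start from any maximizer, with points $z_i$.
If $i<j$ and pair $j$ lies inside pair $i$ for $\prec$, exchange them.
This changes the objective by $\langle z_j-z_i,p_i-p_j\rangle$, which is nonnegative because both vectors lie in $\bR_{\ge0}\times\bR_{\le0}$.
It strictly increases $\sum_i i\,h_i$, where $h_i$ is the number of simplices between $\sigma_i$ and $\tau_i$.
So an admissible maximizer is reached after polynomially many exchanges.

The set $X_P$ may be exponentially large. Nevertheless, the persistence algorithm projects onto it.

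\begin{theorem}\label{thm:nearest}
Let $P$ be a nested diagram and let $\pi$ be a listing of $x\in\Filt_K$ adapted to $P$.
Then $\|x-P^\pi\|=\dist(x,X_P)$.
\end{theorem}

\begin{proof}
All templates have the same multiset of coordinates, hence the same norm.
So we must show that $\pi$ maximizes $\langle x,P^{\pi'}\rangle$ over all admissible listings $\pi'=(\sigma'_{k,i},\tau'_{k,i})$ of all filtrations.
We have $\langle x,P^{\pi'}\rangle=\sum_\sigma\theta_{\dim\sigma}x_\sigma+F(\pi')$, where
\[
F(\pi')=\sum_{k,i}\Big[(b_{k,i}-\theta_k)\,x_{\sigma'_{k,i}}-(\theta_{k+1}-d_{k,i})\,x_{\tau'_{k,i}}\Big].
\]
The coefficients $b_{k,i}-\theta_k$ and $\theta_{k+1}-d_{k,i}$ are nonnegative and nonincreasing in $i$.
By Lemma~\ref{lem:normal}, Proposition~\ref{prop:rearr} applies to $\pi'$ in each degree.
Summation by parts then gives a listing $\pi''$ of the same pairs as $\pi$ with $F(\pi')\le F(\pi'')$.
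On the listings of these pairs, $F(\pi'')-\langle\pi''(x),P\rangle$ is constant.
Since $\pi$ is adapted, $F(\pi'')\le F(\pi)$.
\end{proof}

\subsection{Prescribing the lifetimes}

On a fixed complex, the points of a diagram cannot be moved independently; the obstructions are studied in \cite{LT22,LFLM26}.
They disappear if only the lifetimes are prescribed.

\begin{theorem}\label{thm:inverse}
For every $x\in\Filt_K$ and $\ell\in\Lambda$, there is $x'\in\Filt_K$ such that
\[
\lambda(x')=\ell\qquad\text{and}\qquad\|x'-x\|_\infty\le\tfrac12\|\ell-\lambda(x)\|_1 .
\]
\end{theorem}

\begin{proof}
See Appendix.
\end{proof}

The constant $\frac12$ is optimal already when $K$ is a single edge.

\begin{corollary}\label{cor:landscape}
\leavevmode
\begin{enumerate}
\item For any function $E\colon\Lambda\to\bR$, a filtration $x$ is a local minimizer of $E\circ\lambda$ on $\Filt_K$ if and only if $\lambda(x)$ is a local minimizer of $E$.
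\item Let $\ell\in\Lambda$, and let $T\colon\Filt_K\to\bR$ be $\mu$-Lipschitz for the sup norm, with $\mu<2$.
Then every local minimizer $x$ of $T+\|\lambda(\cdot)-\ell\|_1$ satisfies $\lambda(x)=\ell$.
\end{enumerate}
\end{corollary}

\begin{proof}
The map $\lambda$ is continuous, and it is open by Theorem~\ref{thm:inverse}. This gives the first claim.
For the second, suppose $\varepsilon=\|\lambda(x)-\ell\|_1>0$, and apply the theorem to $(1-t)\lambda(x)+t\ell$ for small $t>0$.
The filtration moves by at most $t\varepsilon/2$, and the objective drops by at least $(1-\mu/2)t\varepsilon$.
\end{proof}

\section{Global minimization of functions of persistence}\label{sec:min}

\begin{definition}
A \emph{convex lifetime loss} is a function $\cL=E\circ\lambda$, where $E\colon\bR^r\to\bR$ is convex and not necessarily symmetric.
The \emph{matching loss} to a nested diagram $P$, in a set $I$ of degrees, is
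\begin{equation}\label{eq:matching}
\cL(x)=\frac12\sum_{k\in I}\ \min_{z}\ \sum_{i=1}^{r_k}\|z_i-p_{k,i}\|^2,
\end{equation}
where $z=(z_1,\dots,z_{r_k})$ ranges over the enumerations of $D_k(x)$.
\end{definition}

To differentiate $\cL$ at $x$, choose any compatible order.
Take the lifetime listing $\pi$ in the first case, and a listing $\pi$ adapted to $P$ in the second.
Freezing $\pi$ gives a convex function on $\bR^K$, namely
\[
\cL_\pi(u)=E\big((u_{\tau_{k,i}}-u_{\sigma_{k,i}})_{k,i}\big)
\qquad\text{or}\qquad
\cL_\pi(u)=\frac12\sum_{k\in I}\sum_i\|\pi(u)_{k,i}-p_{k,i}\|^2,
\]
and $\cL_\pi(x)=\cL(x)$.
We call any $g\in\partial\cL_\pi(x)$ a \emph{frozen gradient} of $\cL$ at $x$.
This is the vector obtained by automatic differentiation through the pairs and the matching.

We minimize $\cL$ over a closed convex set $C\subseteq\Filt_K$, under the following hypothesis.
\begin{itemize}
\item[(H)] There is a nested diagram $P$ (the target, for a matching loss) such that $X_P\subseteq C$, the minimum $\cL^*$ of $\cL$ over $C$ is attained on $X_P$, and the listings used at points of $C$ are adapted to $P$.
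\end{itemize}
Note that $\cL$ is constant on $X_P$, by Lemma~\ref{lem:template}.
The hypothesis holds in the two basic situations.
\begin{itemize}
\item $C=\Filt_K$, and $\cL$ is any matching loss, or any convex lifetime loss for which $E$ attains its minimum on $\Lambda$.
In the latter case, take $P$ concentric with minimizing lifetimes.
\item $C=\Filt_K\cap[0,1]^K$, and $\cL$ involves a single degree $k$, with target points in $[0,1]^2$ for a matching loss.
Take $\theta_j=0$ for $j\le k$ and $\theta_j=1$ for $j>k$.
For a lifetime loss, center at $\frac12$ a family of intervals whose lifetimes minimize $E$ among sorted vectors with entries in $[0,1]$.
\end{itemize}

\begin{proposition}\label{prop:aim}
Assume \textup{(H)}. Let $g$ be a frozen gradient at $x\in C$, with listing $\pi$.
\begin{enumerate}
\item The point $P^\pi$ is a nearest point of $X_P$ to $x$, and $\langle g,x-P^\pi\rangle\ge\cL(x)-\cL^*$.
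\item Every $\bar x\in C$ has a neighborhood such that $\langle g,x-\bar x\rangle\ge\cL(x)-\cL(\bar x)$ whenever $x$ lies in it.
\end{enumerate}
Moreover, $\cL$ is continuous, and all its local minimizers on $C$ are global.
\end{proposition}

\begin{proof}
The first claim follows from Theorem~\ref{thm:nearest}, the convexity of $\cL_\pi$, and $\cL_\pi(P^\pi)=\cL^*$.

If $x$ is close to $\bar x$, its order is compatible with $\bar x$.
A listing that fails to be sorted by lifetime (or to be an optimal matching) at $\bar x$ also fails to be so nearby, and there are finitely many listings.
Hence $\cL_\pi(\bar x)=\cL(\bar x)$ for $x$ close to $\bar x$.
This gives continuity and, by the convexity of $\cL_\pi$, the second claim.

Finally, the segment from $x$ to $P^\pi$ lies in $C\cap Q_\pi$.
Along it the diagram is $\pi(u)$, and we have $\cL(u)\le\cL_\pi(u)$, with equality for a lifetime loss since $\pi(u)$ stays sorted.
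So $\cL((1-t)x+tP^\pi)\le(1-t)\cL(x)+t\cL^*$ for $t\in[0,1]$.
\end{proof}

\subsection{Stochastic gradient descent}

Let $\Pi_C$ be the Euclidean projection onto $C$; for $C=\Filt_K$, it is isotonic regression on the face poset.
From any $x_0\in C$, consider the iteration
\begin{equation}\label{eq:sgd}
x_{n+1}=\Pi_C\big(x_n-\alpha_n(g_n+\zeta_n)\big),
\end{equation}
where the steps $\alpha_n>0$ are deterministic and $g_n$ is a frozen gradient at $x_n$, with listing $\pi_n$.
We assume that $x_n,\pi_n,g_n$ are measurable for increasing $\sigma$-algebras $\cF_n$, and that $\zeta_n$ is $\cF_{n+1}$-measurable with $\bE[\zeta_n\mid\cF_n]=0$.
The noise may be zero.

\begin{theorem}\label{thm:main}
Let $K$ be any finite complex, and let $\cL$ be a convex lifetime loss or a matching loss satisfying \textup{(H)}.
Put $R=\dist(x_0,X_P)$.
\begin{enumerate}
\item If $\bE\|g_n+\zeta_n\|^2\le G^2$ for all $n$, then for every $N\ge1$,
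\[
\frac{\sum_{n<N}\alpha_n\,\bE[\cL(x_n)-\cL^*]}{\sum_{n<N}\alpha_n}
\ \le\ \frac{R^2+G^2\sum_{n<N}\alpha_n^2}{2\sum_{n<N}\alpha_n}.
\]
For $\alpha_n=R/(G\sqrt N)$, the right-hand side is $RG/\sqrt N$.
\item If $\sum\alpha_n=\infty$, $\sum\alpha_n^2<\infty$ and $\bE[\|g_n+\zeta_n\|^2\mid\cF_n]\le G^2(1+\|x_n\|^2)$, then almost surely $(x_n)$ converges to a global minimizer of $\cL$ on $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V_n=\dist(x_n,X_P)^2$ and $y_n=P^{\pi_n}$.
We have $V_n=\|x_n-y_n\|^2$ by Theorem~\ref{thm:nearest}, and $V_{n+1}\le\|x_{n+1}-y_n\|^2$ whatever the new pairs are.
Since $y_n\in C$, projecting onto $C$ does not increase the distance to $y_n$. Thus
\begin{equation}\label{eq:step}
V_{n+1}\le V_n-2\alpha_n\langle g_n+\zeta_n,x_n-y_n\rangle+\alpha_n^2\|g_n+\zeta_n\|^2 .
\end{equation}
By Proposition~\ref{prop:aim},
\begin{equation}\label{eq:drift}
\bE[V_{n+1}\mid\cF_n]\le V_n-2\alpha_n\big(\cL(x_n)-\cL^*\big)+\alpha_n^2\,\bE\big[\|g_n+\zeta_n\|^2\mid\cF_n\big].
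\end{equation}
Taking expectations and summing proves the first claim.
For the second, see Appendix.
\end{proof}

When $C\subseteq[0,1]^K$, we have $R^2\le|K|$.
So the oscillation of the pairs, which was feared to make convergence exponentially slow \cite{ZYWC22}, costs nothing in this setting.
For quadratic losses, a constant step suffices.

\begin{corollary}\label{cor:quad}
Let $\cL$ be a matching loss, or $\cL=\frac12\sum_{k\in I}\|\lambda_k-\ell_k\|^2$ with $\ell\in\Lambda$.
Assume \textup{(H)} with $\cL^*=0$.
Without noise and with $\alpha_n=\frac12$, we have $\sum_{n\ge0}\cL(x_n)\le R^2$.
\end{corollary}

\begin{proof}
Here $\langle g_n,x_n-y_n\rangle=2\cL(x_n)$ and $\|g_n\|^2\le4\cL(x_n)$, so \eqref{eq:step} gives $V_{n+1}\le V_n-\cL(x_n)$.
\end{proof}

\begin{remark}
Suppose that a further vector of norm at most $\mu$, such as the gradient of an arbitrary data term, is added to $g_n$, and that $G$ bounds the whole step direction.
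By \eqref{eq:step}, the bound in Theorem~\ref{thm:main}(1) increases by at most $\mu\operatorname{diam}C$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} does not follow from convergence to Clarke critical points.
Let $K$ consist of two disjoint edges, each with distinct values at its two vertices, and let $E(\ell)=\frac12\ell_1^2+\frac12(\ell_2-2)^2$.
When both lifetimes equal $1$, the two ways of listing the pairs give opposite vectors, and both are limits of gradients of $\cL$.
This point is Clarke critical with $\cL=1$, whereas $\cL^*=0$.
It is essential to use one listing rather than a convex combination of several.
\end{remark}

\subsection{Examples}

\paragraph{Betti number priors.}
Fix a degree $k$ and an integer $\beta\le r_k$. On $\Filt_K\cap[0,1]^K$, consider
\begin{equation}\label{eq:betti}
B_\beta(x)=\sum_{i\le r_k-\beta}\lambda_{k,i}(x)+\sum_{i>r_k-\beta}\big(1-\lambda_{k,i}(x)\big).
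\end{equation}
This loss asks for exactly $\beta$ features of full length, in the spirit of \cite{HFSC19,CBO20}.
It equals the usual $1$-Wasserstein distance, for the $\ell^1$ ground metric, between $D_k(x)$ and $\beta$ copies of $(0,1)$.
Indeed, matching a set $S$ of at most $\beta$ points to $(0,1)$ costs $\beta+\sum_i\lambda_{k,i}-2\sum_{i\in S}\lambda_{k,i}$.
The loss is affine in the sorted lifetimes, and $\|g\|^2=2r_k$.
So, without noise, a value at most $\varepsilon$ is reached within $\lceil 2r_k|K|/\varepsilon^2\rceil$ steps.
This holds even from a constant filtration, which has no feature at all.

\paragraph{Penalties on selected features.}
The sums $\sum_{i\in S}\lambda_{k,i}^p$ with $p\ge1$, over any set $S$ of ranks, are convex lifetime losses.
So are all linear combinations of sorted lifetimes, with arbitrary signs, and all norms of $\lambda-\ell$.
Penalties of this kind are used in \cite{GNDS20,CCG20}.

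\paragraph{Prescribed diagrams.}
Let $D^*$ be a diagram in degree $k$ with at most $r_k$ points, whose intervals are totally ordered by inclusion.
For instance, $D^*$ may be a single point, as in the shape experiment of \cite{CCG20}.
Complete it with copies of $(c,c)$, where $c$ lies in its smallest interval.
The resulting matching loss satisfies $W_2(D_k(x),D^*)^2\le2\cL(x)$ for the usual Wasserstein distance, because a bijection induces a partial matching of no greater cost.
By Corollary~\ref{cor:quad}, one of the first $\lceil2R^2/\varepsilon^2\rceil$ iterates is within $\varepsilon$ of $D^*$.

\paragraph{Vietoris--Rips persistence in degree $0$.}
Let $K$ be a complete graph and let $C$ be the set of filtrations that vanish on the vertices, that is, the set of dissimilarity matrices.
The projection clips negative entries.
All births are $0$, so every target with births $0$ is nested and every lifetime listing is adapted to it.
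Hence (H) holds for all matching losses to such targets, and for all convex lifetime losses whose $E$ attains its minimum on $\Lambda$.
This includes the connectivity loss of \cite{HKND19}, as a function of the dissimilarities.

\paragraph{Images.}
The cubical complex of an $m\times m$ image has $(2m-1)^2$ cells, and the lower-star filtration of the image is a point of $\Filt_K$.
To apply Theorem~\ref{thm:main}, one gives each cell its own variable.
This multiplies the number of variables by less than $4$ (less than $2^d$ in dimension $d$).

\section{Illustrations of the limits}\label{sec:limits}

We now relax the three main assumptions in turn. In each case, graphs already give a negative answer.

\paragraph{Targets that are not nested.}
Formula \eqref{eq:matching} makes sense for any target with the right number of points.
Among targets whose intervals have a common point, the nested ones are exactly those without spurious local minima on every complex.
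One direction is Proposition~\ref{prop:aim}, and the other is the following.

\begin{proposition}\label{prop:nonnested}
Let $D^*$ be a finite diagram whose closed intervals have a common point but are not totally ordered by inclusion.
There is a forest on which the degree $0$ matching loss to $D^*$ has minimum $0$ and has a local minimizer with positive value.
\end{proposition}

\begin{proof}
See Appendix.
\end{proof}

\paragraph{Lower-star parametrization.}
If only the vertex values are free, and $x_\sigma=\max_{v\in\sigma}x_v$, then no efficient method can work on all complexes unless $\mathrm{P}=\mathrm{NP}$.

\begin{proposition}
Given a connected graph and $\beta\le r_0$, it is NP-hard to decide whether the minimum of $B_\beta$ in degree $0$, over lower-star filtrations with values in $[0,1]$, is $0$ or at least $1$.
\end{proposition}

\begin{proof}
We reduce from the independent set problem \cite{GJ79}.
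If $\beta+1$ vertices are pairwise non-adjacent, give them the value $0$ and give the others the value $1$. Then $B_\beta=0$.

Conversely, the intervals of positive length, including the infinite one, correspond to the connected components of sublevel graphs $\{x\le t\}$ all of whose vertices have value $t$.
Choose a vertex in each of these components.
If two chosen vertices with values $s\le t$ were adjacent, they would be in the same component at level $t$, forcing $s=t$ and the two components to coincide.
So the chosen vertices are independent.
If there is no independent set of size $\beta+1$, fewer than $\beta$ lifetimes are positive, and $B_\beta\ge1$.
\end{proof}

\paragraph{Data terms.}
By Corollary~\ref{cor:concave}, creating persistence remains a convex problem in the presence of a convex data term. Removing it does not.

\begin{proposition}
It is NP-hard to minimize $\sum_i\lambda_{0,i}(x)+\sum_\sigma c_\sigma(1-x_\sigma)$ over $\Filt_K\cap[0,1]^K$, given a connected graph $K$ and rational weights $c_\sigma$.
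\end{proposition}

\begin{proof}
For a subgraph $H$, let $\phi(H)=\max(\beta_0(H)-1,0)+\sum_{\sigma\in H}c_\sigma$, where $\beta_0(H)$ is its number of components.
The objective equals $\int_0^1\phi(\{x\le t\})\,dt$, so its minimum is $\min_H\phi(H)$.
Given a nonempty set of terminal vertices, let $c=-2$ on the terminals, $c=0$ on the other vertices, and $c=1/(m+1)$ on each of the $m$ edges.
An optimal $H$ contains all terminals, since adding a missing one lowers $\phi$.
It is connected, since all edges together cost less than $1$.
So $\min\phi$ determines the least number of edges of a Steiner tree, which is NP-hard to compute \cite{GJ79}.
\end{proof}

\section{Conclusion}

For convex functions of the sorted lifetimes and for nested targets, the combinatorics of persistence is no obstacle to global optimization: gradient descent on filtrations converges to a global minimizer, with the bounds of convex optimization.
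The difficulties met in Section~\ref{sec:limits} come from the parametrization, from the data term, or from targets whose intervals cross.
Two questions remain open.
The first is whether the iterates stay within a polynomial multiple of the distance given by Theorem~\ref{thm:inverse} from their starting point.
The second is whether some form of Theorem~\ref{thm:nearest} holds for point clouds in high dimension or for wide neural networks.

\appendix

\section*{Proof of Lemma~\ref{lem:normal}}

Start from any triangular factorization, indexed according to $\pi$.
If $\sigma_a\prec\sigma_i$ and $\tau_a\prec\tau_i$, then for every scalar $s$ the operation
\[
O(a,i):\qquad v_i\leftarrow v_i-s\,v_a,\qquad c_a\leftarrow c_a+s\,c_i
\]
preserves $\sum v_jc_j^\top$, the last nonzero entry of $v_i$, and the first nonzero entry of $c_a$.
We treat $a=1,2,\dots$ in turn.
By admissibility, no $i>a$ satisfies both $\sigma_a\prec\sigma_i$ and $\tau_i\prec\tau_a$.

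First, let $i>a$ with $v_i(\sigma_a)\neq0$.
Then $\sigma_a\prec\sigma_i$, hence $\tau_a\prec\tau_i$, and we use $O(a,i)$ to make $v_i(\sigma_a)$ zero.
Next, let $i>a$ with $c_i(\tau_a)\ne0$.
Then $\tau_i\prec\tau_a$, hence $\sigma_i\prec\sigma_a$, and we use $O(i,a)$ to make $c_i(\tau_a)$ zero.
This second kind of operation changes only $v_a$ and $c_i$, so it does not undo the first.
All these operations combine vectors of index at least $a$, which already vanish at $\sigma_b$ or $\tau_b$ for $b<a$.
So the earlier zeros are preserved.

At the end, $A_k[\sigma_1,\dots,\sigma_j;\tau_1,\dots,\tau_j]$ is the product of the lower triangular matrix $(v_i(\sigma_a))_{a,i\le j}$ and the upper triangular matrix $(c_i(\tau_a))_{i,a\le j}$.
Both have nonzero diagonals. \qed

\section*{Proof of Theorem~\ref{thm:inverse}}

Let $\pi$ be a lifetime listing of $x$, and let $\varepsilon=\|\ell-\lambda(x)\|_1$.
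It suffices to find $u\in Q_\pi$ with $u_{\tau_{k,i}}-u_{\sigma_{k,i}}=\ell_{k,i}$ for all $k,i$ and with $\|u-x\|_\infty\le\varepsilon/2$.

Apart from the last one, these conditions are inequalities of the form $u_\tau\le u_\sigma+\omega$.
Represent each of them by an arc $\sigma\to\tau$ of weight $\omega$ in a directed multigraph on $K$.
The face relations and \eqref{eq:cone} give arcs of weight $0$.
Each pair gives two opposite arcs, of weights $\ell_{k,i}$ and $-\ell_{k,i}$.

The system has a solution: by Lemma~\ref{lem:template}, take $P^\pi$ for a concentric $P$ with lifetimes $\ell$.
So there is no cycle of negative weight.
The least weight $\rho(\sigma,\tau)$ of a walk from $\sigma$ to $\tau$ is therefore either $+\infty$ or attained by a simple path, and $\rho(\tau,\tau)=0$.

The filtration $x$ satisfies the inequalities defining $Q_\pi$, and it violates each of the two inequalities of the pair $(k,i)$ by at most $|\ell_{k,i}-\lambda_{k,i}(x)|$.
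A simple path uses at most one of these two arcs.
Hence $\rho(\sigma,\tau)\ge x_\tau-x_\sigma-\varepsilon$.
Now put
\[
u_\tau=\frac\varepsilon2+\min_{\sigma\in K}\big(x_\sigma+\rho(\sigma,\tau)\big).
\]
This vector satisfies all the arc inequalities, by the triangle inequality for $\rho$.
Taking $\sigma=\tau$ gives $u_\tau\le x_\tau+\varepsilon/2$, and the bound on $\rho$ gives $u_\tau\ge x_\tau-\varepsilon/2$. \qed

\section*{Proof of the second part of Theorem~\ref{thm:main}}

We use the theorem of Robbins and Siegmund \cite{RS71}: if nonnegative adapted sequences satisfy $\bE[V_{n+1}\mid\cF_n]\le(1+a_n)V_n+b_n-c_n$ with $\sum a_n<\infty$ and $\sum b_n<\infty$, then almost surely $V_n$ converges and $\sum c_n<\infty$.

If $M$ is the common norm of the templates, then $\|x_n\|^2\le2V_n+2M^2$.
So the theorem applies to \eqref{eq:drift}.
Almost surely, $(x_n)$ is bounded and $\sum\alpha_n(\cL(x_n)-\cL^*)<\infty$.
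Since $\sum\alpha_n=\infty$ and $\cL$ is continuous, the sequence has a limit point $\bar x\in C$ with $\cL(\bar x)=\cL^*$.

Boundedness also gives $\sum\alpha_n^2\,\bE[\|g_n+\zeta_n\|^2\mid\cF_n]<\infty$, and hence $\sum\alpha_n^2\|g_n+\zeta_n\|^2<\infty$, almost surely.
Since $\bE[\|\zeta_n\|^2\mid\cF_n]\le\bE[\|g_n+\zeta_n\|^2\mid\cF_n]$, the martingales $\sum\alpha_n\zeta_n$ and $\sum\alpha_n\langle\zeta_n,x_n\rangle$ have almost surely summable conditional variances, so they converge.
Fix a sample path with all these properties.
Although $\bar x$ depends on the path, the series with general term
\[
e_n=-2\alpha_n\langle\zeta_n,x_n\rangle+2\alpha_n\langle\zeta_n,\bar x\rangle+\alpha_n^2\|g_n+\zeta_n\|^2
\]
converges.

Let $\eta>0$ be so small that Proposition~\ref{prop:aim}(2) holds in the ball of radius $\eta$ around $\bar x$.
Whenever $x_n$ is in this ball, $\langle g_n,x_n-\bar x\rangle\ge0$, and so
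$\|x_{n+1}-\bar x\|^2\le\|x_n-\bar x\|^2+e_n$.
Choose $m$ such that $\|x_m-\bar x\|^2<\eta^2/2$ and $\sum_{n=m}^Ne_n<\eta^2/2$ for all $N\ge m$.
By induction, $x_n$ stays in the ball for all $n\ge m$.
As $\eta$ is arbitrarily small, $x_n\to\bar x$. \qed

\section*{Proof of Proposition~\ref{prop:nonnested}}

Since $D^*$ is not nested, it has points $p=(b_1,d_1)$ and $q=(b_2,d_2)$ with $b_1<b_2$ and $d_1<d_2$.
Choose them with $\delta=d_2-d_1$ minimal.
Then no point $(b,d)$ of $D^*$ has $d_1<d<d_2$: it would form such a pair with $p$ if $b>b_1$, and with $q$ otherwise, with a smaller gap.
Put $t=(d_1+d_2)/2$.
As the intervals have a common point, $b_2\le d_1<t$.

Let $K$ consist of a path with two edges, together with one separate edge for each remaining point of $D^*$.
Fix a number $M$ below all births.
For a remaining point $(b,d)$, give the values $M$ and $b$ to the vertices of its edge, and the value $d$ to the edge.
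If the vertices of the path have the values $b_1,M,b_2$, in this order, and its edges have the values $d_1,d_2$, then the diagram is $D^*$.
So the minimum is $0$.

Now let $x$ instead give the values $M,b_2,b_1$ to the vertices of the path, in this order, and the value $t$ to both its edges.
The path contributes the points $(b_1,t)$ and $(b_2,t)$.
Each is at distance at least $\delta/2$ from every point of $D^*$, so $\cL(x)=\delta^2/4$.
An optimal matching must match all other points exactly, and must send $(b_1,t)$ to $p$ and $(b_2,t)$ to $q$.

For a filtration $y$ close to $x$, let $e\le e'$ be the values of the two edges of the path.
Whichever edge comes first, the middle vertex dies at $e$, and the vertex with value close to $b_1$ dies at $e'$.
By continuity, only matchings that are optimal at $x$ can be optimal at $y$. Therefore
\[
2\cL(y)\ \ge\ (e'-d_1)^2+(d_2-e)^2\ \ge\ \tfrac12(e'-e+\delta)^2\ \ge\ \tfrac12\delta^2 ,
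\]
and $x$ is a local minimizer with positive value. \qed

\end{document}
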